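\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
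\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Finding polynomial sumsets in sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density finite sums theorem of Kra, Moreira, Richter and Robertson states that a set $A\subset\N$ of positive upper Banach density contains a shift of all sums of at most $m$ distinct terms of some infinite sequence. Its direct polynomial analogue is false, already for $t+b_j+b_i^2$ with $i<j$. We prove that a polynomial version holds under one restriction on the indices. For every $k\geq2$ and every finite family of polynomials with non-negative integer coefficients and no constant term, the sequence can be chosen so that $A$ also contains
$t+b_n+P_1(b_{n_1})+\dots+P_m(b_{n_m})$
whenever the $n_l$ are smaller than $n$ and not congruent to $n$ modulo $k$. The restriction is optimal: such patterns can always be found along a graph on the indices if and only if its chromatic number is finite. We also show that multiple recurrence theorems in amenable groups yield infinite two-variable patterns of the same kind. This gives an infinite form of the multidimensional polynomial Szemer\'edi theorem.
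\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{kmrr3}, Kra, Moreira, Richter and Robertson showed that for every $m\in\N$, any set of positive upper Banach density in $\N$ contains a shift of all sums of at most $m$ distinct elements of an infinite set. This \emph{density finite sums theorem} contains the earlier solutions of the sumset conjectures of \Erdos{} \cite{mrr,kmrr2} and the theorem on sums of $m$ infinite sets \cite{kmrr1}. Charamaras and Mountakis \cite{cm} proved the case $m=2$ in square absolutely continuous amenable groups, and Ackelsberg, Jamneshan and Shalom \cite{ajs} determined the abelian groups in which it holds for a given $m$. Further linear patterns in the integers were found in \cite{kousek,hernandez,hkr}. In particular, Hern\'andez \cite{hernandez} obtained the patterns $t+b_j+\ell b_i$, with $i<j$ and $\ell$ bounded, which contain Szemer\'edi's theorem.

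In view of the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{bl}, one would like to replace $\ell b_i$ by a polynomial in $b_i$. This problem is raised in \cite[Section 3.3]{survey}. Ackelsberg \cite{ackQ} found the pattern $t+b_j+b_i^2$, $i<j$, in dense subsets of $\Q$. In the integers, however, that pattern can be avoided, and Li and Su \cite{ls} showed that among the ordered polynomial sums of \cite{survey} only the linear ones are unavoidable. The obstruction is arithmetic: infinitely many $b_i$ lie in one residue class, and $x+x^2$ misses most residues modulo a product of many primes.

The aim of this paper is to prove a polynomial density finite sums theorem in the integers under the weakest restriction on the indices that this obstruction permits. We first fix some terminology.

\begin{defn}
A set $A\subset\N$ has \emph{positive upper Banach density} if
$\limsup_N|A\cap\Phi_N|/|\Phi_N|>0$ for some \Folner{} sequence $\Phi$. For a subset of a countable amenable group we require this for some two-sided \Folner{} sequence. We write $\cP_+$ for the set of one-variable polynomials with non-negative integer coefficients and zero constant term.
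\end{defn}

\subsection{Main results}

Our first and principal result is the following.

\begin{theorem}\label{mt1}
Let $A\subset\N$ have positive upper Banach density, let $k\geq2$ and $m\geq1$, and let $\cP\subset\cP_+$ be finite. There exist $t\in\N$ and positive integers $b_1<b_2<\cdots$ such that:
\begin{enumerate}
\item[(a)] $t+\sum_{n\in F}b_n\in A$ for every $F\subset\N$ with $1\leq|F|\leq m$;
\item[(b)] for all $P_1,\dots,P_m\in\cP$,
\begin{equation}\label{pattern}
t+b_n+P_1(b_{n_1})+\dots+P_m(b_{n_m})\in A
\end{equation}
whenever $n_l<n$ and $n_l\not\equiv n \pmod k$ for $1\leq l\leq m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The indices $n_1,\dots,n_m$ may repeat, and their residues may occur in any order. Part (a) is the theorem of \cite{kmrr3}. The single instance $t+b_2+P(b_1)\in A$, $P\in\cP$, of part (b) is the polynomial Szemer\'edi theorem in $\Z$, since any finite family of integer polynomials vanishing at $0$ can be moved into $\cP_+$ by adding a common polynomial. As far as we know, part (b) is new even for $k=2$, $m=1$ and $\cP=\{x^2\}$.
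\end{remark}

The congruence condition is best understood as a colouring of the indices. In that form it is also necessary.

\begin{corollary}\label{graph}
For a graph $\Gamma$ with vertex set $\N$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ has finite chromatic number.
\item[(ii)] For all $A$, $m$ and $\cP$ as in Theorem~\ref{mt1}, there are $t\in\N$ and positive integers $b_1<b_2<\cdots$ such that \eqref{pattern} holds whenever $P_1,\dots,P_m\in\cP$ and $n_1,\dots,n_m<n$ are neighbours of $n$ in $\Gamma$.
\item[(iii)] For every $A\subset\N$ of positive lower density, there are $t\in\Z$ and positive integers $b_1<b_2<\cdots$ such that $t+b_j+b_i^2\in A$ for every edge $i<j$ of $\Gamma$.
\end{enumerate}
\end{corollary}

For patterns with a single earlier term, neither the integers nor polynomials are essential.

\begin{defn}
Let $G$ be a countably infinite amenable group. Maps $\phi_1,\dots,\phi_s\colon G\to G$ form a \emph{recurrent family} if for every probability measure-preserving action $(X,\mu,T)$ of $G$ and every $E\subset X$ with $\mu(E)>0$, each two-sided invariant mean gives a positive value to the function
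$$g\longmapsto\mu\big(T_{\phi_1(g)}^{-1}E\cap\dots\cap T_{\phi_s(g)}^{-1}E\big).$$
\end{defn}

\begin{theorem}\label{mt2}
Let $\phi_1,\dots,\phi_s$ be a recurrent family on a countably infinite amenable group $G$, let $A\subset G$ have positive upper Banach density, and let $k\geq2$. There exist $t,r\in G$ and distinct $b_1,b_2,\ldots\in G$ such that
$$\phi_l(b_i)\,t\,b_j\,r\in A\qquad\text{whenever }1\leq l\leq s,\ \ i<j,\ \ i\not\equiv j\pmod k.$$
\end{theorem}

\begin{corollary}\label{groups}
Let $k\geq2$.
\begin{enumerate}
\item[(i)] Let $A\subset\Z^d$ have positive upper Banach density, and let $P_1,\dots,P_s\colon\Z^d\to\Z^d$ be polynomial maps vanishing at $0$. There are $t\in\Z^d$ and distinct $b_1,b_2,\ldots\in\Z^d$ with $t+b_j+P_l(b_i)\in A$ for all $l$ and all $i<j$ with $i\not\equiv j\pmod k$.
\item[(ii)] Let $A$ have positive upper Banach density in a countably infinite amenable group $G$. There are $t\in G$ and distinct $b_1,b_2,\ldots\in G$ with $tb_ib_j\in A$ for all $i<j$ with $i\not\equiv j\pmod k$.
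\end{enumerate}
\end{corollary}

In \cite{cm}, the conclusion of (ii) is obtained for all $i<j$, and for sets of positive left density, when $G$ is square absolutely continuous. By \cite{ackG} it fails for all $i<j$ in some abelian groups. Part (ii) shows that, for two-sided density, no hypothesis on $G$ is needed once the congruent pairs are omitted.

\subsection{More polynomial sumsets and open questions}

The table below records the role of the two conditions on the indices.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
$t+b_j+b_i^2\in A$ for $i<j$, $i\not\equiv j\pmod k$ & True (Theorem~\ref{mt1})\\ \hline
$t+b_j+b_i^2\in A$ for all $i<j$ & False (Example~\ref{ex1})\\ \hline
$t+b_j+b_i^2\in A$ for all $i\not\equiv j\pmod k$ & False (Example~\ref{ex2})\\ \hline
\end{tabular}
\end{center}

Our proof of Theorem~\ref{mt1} uses that each summand in \eqref{pattern} involves only one term of the sequence. It also uses the structure theory of a single transformation. We have not been able to answer the following questions.

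\begin{question}
Does Theorem~\ref{mt1}(b) hold for $t+b_n+P(b_{n_1},\dots,b_{n_m})$, where $P$ may contain mixed monomials?
\end{question}

\begin{question}
Does Corollary~\ref{groups}(i) extend to sums of polynomials in several earlier terms?
\end{question}

\subsection{Proof ideas}

We build the sequence one term at a time, while keeping an event of positive measure that guarantees the construction can continue. This scheme, and the use of a measure lifted from the pronilfactor, come from \cite{kmrr3}. We represent all future terms in the residue class $j$ by one variable $c_j$. Our measure $\sigma$ then has a coordinate $x_R$ for each of a family of polynomials $R(c_1,\dots,c_k)$.

The condition $n_l\not\equiv n$ ensures that every polynomial that occurs has a variable appearing only linearly, and we use this twice. First, the law of each $x_R$ is absolutely continuous, which is exactly what fails for $c_1+c_1^2$. Second, shifting the point $x_R$ is the same as translating the variables in a suitable direction, and all translations preserve $\sigma$. The averages that arise when we choose a new term are therefore polynomial averages for commuting transformations.

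Such averages need not be governed by nilsystems. The main work, in Proposition~\ref{char}, is to show that ours are. Each coordinate has an affine space of possible directions, and we remove the coordinates in an order dictated by these spaces, using seminorm estimates from \cite{dfks}. Positivity on the pronilfactor then follows from Leibman's recurrence theorem, applied to a nilpotent group of substitutions. The proof of Theorem~\ref{mt2} is independent and, like the argument in \cite{cm}, uses only the Kronecker factor.

\section{Preliminaries}\label{prelims}

All functions are real-valued. A \emph{system} $(X,\mu,T)$ is a compact metric space with a homeomorphism $T$ and an invariant Borel probability measure $\mu$. We define $\Z^k$-systems in the same way.

\medskip\noindent\textbf{Means on $\Z^d$:}
A bounded function $\psi$ on $\Z^d$ has \emph{mean} $\M_c\psi(c)$ if its averages converge to this number along every \Folner{} sequence. It is \emph{null} if $|\psi|$, or equivalently $\psi^2$, has mean $0$. Means are unchanged by automorphisms of $\Z^d$. If $\psi(c,c')$ has a mean, and $\psi(c,\cdot)$ has a mean for every $c$, then
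\begin{equation}\label{fubini}
\M_{(c,c')}\psi(c,c')=\M_c\M_{c'}\psi(c,c');
\end{equation}
see \cite{blcubic}.

\medskip\noindent\textbf{Seminorms and the pronilfactor:}
For a $\Z^k$-system $(\Omega,\sigma,\tau)$, subgroups $H_1,\dots,H_r$ of $\Z^k$ and $f\in L^\infty(\sigma)$, the box seminorm is given by
$$\sn{f}_{H_1,\dots,H_r}^{2^r}=\M_{h\in H_1\times\dots\times H_r}\int\prod_{\omega\in\{0,1\}^r}f\circ\tau^{\omega\cdot h}\dd\sigma .$$
It does not decrease when an $H_l$ is replaced by a subgroup; see \cite{host,dfks}. For a system $(X,\mu,T)$ and $H_1=\dots=H_r=\Z$, this is the Host--Kra seminorm $\sn{f}_r$. We call $f$ \emph{uniform} if $\sn{f}_r=0$ for all $r$. A uniform function remains uniform in every extension and in almost every ergodic component, and $f\otimes f$ is uniform for $T\times T$.

An ergodic system has a largest factor $(Z,m_Z,T)$ that is an inverse limit of nilsystems, its \emph{pronilfactor}. A bounded function $f$ is uniform if and only if $\E(f\mid Z)=0$. For these facts see \cite{hk,hkbook}. We regard $\E(f\mid Z)$ as a function on $Z$. A function on $Z$ is \emph{basic} if it is lifted from a continuous function on one of the nilsystems in the inverse limit. Basic functions are dense in $C(Z)$ and in $L^1(m_Z)$.

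\medskip\noindent\textbf{Nilsequences:}
An \emph{$s$-step nilsequence} is a continuous function evaluated along an orbit in an $s$-step nilsystem.

\begin{theorem}[{\cite{leib1,leib2}}]\label{nilorbit}
Let $\psi_1,\dots,\psi_L$ be $s$-step nilsequences and let $R_1,\dots,R_L$ be integer polynomials in $d$ variables. Then $c\mapsto\prod_l\psi_l(R_l(c))$ has a mean. If $d=1$, it is a nilsequence whose step is bounded in terms of $s$ and the degrees.
\end{theorem}

The next lemma is a standard consequence of Host--Kra theory. A proof is given in Appendix~\ref{app}.

\begin{lemma}\label{orth}
\leavevmode
\begin{enumerate}
\item[(i)] Let $(X,\mu,T)$ be ergodic and let $a$ be generic for $\mu$ along $\Phi$. For $u\in C(X)$ and any nilsequence $\psi$ with $|\psi|\leq1$,
$$\limsup_{N\to\infty}\bigg|\frac1{|\Phi_N|}\sum_{n\in\Phi_N}u(T^na)\psi(n)\bigg|\leq\|\E(u\mid Z)\|_{L^1(m_Z)}.$$
\item[(ii)] Let $V_n,W_n$, $n\in\Z$, be random variables with values in $[-1,1]$, such that $n\mapsto W_n$ is always an $s$-step nilsequence. If $(n,h)\mapsto\E\prod_{\omega\in\{0,1\}^{s+1}}V_{n+\omega\cdot h}$ is null on $\Z\times\Z^{s+1}$, then $\M_n\E(V_nW_n)=0$.
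\end{enumerate}
\end{lemma}

\medskip\noindent\textbf{Polynomial averages:}
We rely on three published theorems.

\begin{theorem}[{\cite{leib3}}]\label{onetrans}
Let $(X,\mu,T)$ be a system. Let $R_1,\dots,R_L$ be non-constant integer polynomials in $d$ variables whose pairwise differences are non-constant. If $g,f_1,\dots,f_L\in L^\infty(\mu)$ and some $f_l$ is uniform, then $c\mapsto\int g\prod_lf_l\circ T^{R_l(c)}\dd\mu$ is null.
\end{theorem}

In \cite{leib3} it is shown that, for ergodic systems, the averages of $\prod_lf_l\circ T^{R_l(c)}$ tend to $0$ in $L^2$ along every \Folner{} sequence. The form above follows by applying this to the functions $f_l\otimes f_l$ on the ergodic components of $\mu\times\mu$.

\begin{theorem}[{\cite[Theorem 2.5]{dfks}}]\label{commuting}
Let $p_1,\dots,p_L\colon\Z^d\to\Z^k$ be non-constant polynomials whose pairwise differences are non-constant, and put $p_0=0$. For $l\neq1$, let $H_l$ be the group of integer points in the rational span of the coefficients of the monomials of highest total degree in $p_1-p_l$. There is $r\in\N$ with the following property. Let $f_1,\dots,f_L$ be bounded functions on a $\Z^k$-system, and suppose that the box seminorm of $f_1$ along the list containing each $H_l$ exactly $r$ times is zero. Then the averages of $\prod_lf_l\circ\tau^{p_l(n)}$ tend to $0$ in $L^2$ along every \Folner{} sequence in $\Z^d$.
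\end{theorem}

\begin{theorem}[{\cite{leib4}}]\label{recurrence}
Let $\theta_1,\dots,\theta_r$ generate a nilpotent group of invertible measure-preserving transformations of a probability space. Let $\Theta_1,\dots,\Theta_L$ be sequences of the form $\Theta(h)=\theta_1^{p_1(h)}\cdots\theta_r^{p_r(h)}$, with integer polynomials $p_j$ vanishing at $0$. If $U$ has positive measure, then the measures of the sets $\bigcap_l\Theta_l(h)^{-1}U$, $h\in\N$, have positive lower Ces\`aro limit.
\end{theorem}

\medskip\noindent\textbf{A correspondence principle:}

\begin{theorem}[{see \cite[Sections 2 and 5]{kmrr1}}]\label{cp}
Let $A\subset\N$ have positive upper Banach density. There are an ergodic system $(X,\mu,T)$, a clopen set $E$ with $\mu(E)>0$, a \Folner{} sequence $\Phi$ in $\N$, and a point $a$ generic for $\mu$ along $\Phi$, such that $A=\{n\in\N:T^na\in E\}$. Moreover, the pronilfactor can be realised as a uniquely ergodic topological inverse limit $Z$ of nilsystems, with a continuous factor map $\pi\colon X\to Z$.
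\end{theorem}

The construction in \cite{kmrr1} gives continuous maps onto the pronilfactors of all finite steps. One takes for $Z$ the orbit closure of the image of $a$ in their product.

\section{Reduction of Theorem~\ref{mt1} to a dynamical statement}

In this section and the next we fix $k\geq2$ and the objects given by Theorem~\ref{cp}. Write $c=(c_1,\dots,c_k)$, and let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\Z^k$.

\subsection{Polynomial configurations}

A polynomial $R\in\Z[c]$ has \emph{slope} $\lambda\in\N$ if $R(c+\mathbf e_j)=R(c)+\lambda$ for some $j$. Let $\cR$ be the set of polynomials that have a slope. It is closed under adding constants and under translating the variables. Define the compact metrizable space
$$\Omega=\{x\in X^{\cR}:x_{R+n}=T^nx_R\text{ for all }R\in\cR,\ n\in\Z\}.$$
For finite $\cF\subset\cR$, put $[\cF]=\{x\in\Omega:x_R\in E\text{ for all }R\in\cF\}$.

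The term about to be chosen is represented by an additional variable $y$.

\begin{defn}\label{adm}
Let $1\leq i\leq k$. A polynomial
$$S(y,c)=n+q(y)+Q_1(c_1)+\dots+Q_k(c_k),\qquad n\in\Z,\quad q,Q_1,\dots,Q_k\in\cP_+,$$
is \emph{$i$-admissible} if at least one of the following holds:
\begin{enumerate}
\item[(A1)] $q=0$, and some $Q_j$ has degree $1$;
\item[(A2)] $Q_j(c_j)=c_j$ for some $j\neq i$;
\item[(A3)] $q(y)=y$, and every $Q_j$ is zero or has degree $1$.
\end{enumerate}
We write $S^*(c)=S(c_i,c)$.
\end{defn}

If $S$ is $i$-admissible, then the polynomials $S(c_i+g,c)$, $g\in\Z$, have a common slope. In particular $S^*\in\cR$. Also, either $S=y+n$, or the polynomials $S(b,\cdot)$, $b\in\Z$, have a common slope.

\subsection{The dynamical statement}

\begin{theorem}\label{dyn}
There is a Borel probability measure $\sigma$ on $\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] If $\cF\subset\cR$ is a finite set of polynomials vanishing at $0$, then $\sigma([\cF+t])>0$ for some $t\in\N$.
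\item[(ii)] Let $\cS$ be a finite set of $i$-admissible polynomials with $\sigma([\{S^*:S\in\cS\}])>0$. Then there are infinitely many $b\in\N$ such that $T^{b+n}a\in E$ whenever $y+n\in\cS$, and
$$\sigma\big([\{S(b,\cdot):S\in\cS\text{ depends on }c\}]\big)>0.$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{dyn} implies Theorem~\ref{mt1}]
We may assume that $0\in\cP$. Given $t$ and $b_1,\dots,b_N$, call $b_1,\dots,b_N,c_1,\dots,c_k$ \emph{terms}. The \emph{class} of a term is its subscript modulo $k$. Let $\cF_N\subset\cR$ consist of the following polynomials:
\begin{itemize}
\item $t+u_1+\dots+u_l$, where $1\leq l\leq m$, the $u$'s are terms, at least one of them is a variable, and no $b_n$ is used twice (variables may repeat);
\item $t+c_j+P_1(u_1)+\dots+P_m(u_m)$, where $P_l\in\cP$ and the $u_l$ are terms of class different from $j$.
\end{itemize}
By Theorem~\ref{dyn}(i), we can choose $t$ with $\sigma([\cF_0])>0$.

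Suppose that $\sigma([\cF_N])>0$, and let $i\in\{1,\dots,k\}$ be congruent to $N+1$. Let $\cS$ consist of the polynomials defining $\cF_{N+1}$, with $y$ in place of $b_{N+1}$, together with all $y+n$ for which $c_i+n\in\cF_N$. The members of $\cS$ free of $y$ satisfy (A1). Those of the second kind that involve $y$ have $j\neq i$ and satisfy (A2). The rest satisfy (A3). Furthermore $S^*\in\cF_N$ for all $S\in\cS$.

Theorem~\ref{dyn}(ii) therefore gives $b_{N+1}$, larger than all earlier terms, such that $\sigma([\cF_{N+1}])>0$ and $b_{N+1}+n\in A$ whenever $c_i+n\in\cF_N$. The latter property covers every instance of (a) and (b) whose largest index is $N+1$. The theorem follows by induction.
\end{proof}

\section{Measures on polynomial configurations and the proof of Theorem~\ref{dyn}}

\subsection{Measures on polynomial configurations}

Let $z=\pi(a)$. By Theorem~\ref{nilorbit} and the Stone--Weierstrass theorem, there is a probability measure $\xi$ on $Z^{\Z[c]}$ such that
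$$\int\prod_l\varphi_l(\zeta_{R_l})\dd\xi(\zeta)=\M_c\prod_l\varphi_l(T^{R_l(c)}z)$$
for any finitely many $R_l\in\Z[c]$ and $\varphi_l\in C(Z)$. Almost surely $\zeta_{R+n}=T^n\zeta_R$. We write $\xi^+$ for the measure defined in the same way from the $k+1$ variables $(y,c)$.

For $\lambda\in\N$, let $m_\lambda$ be the limit distribution of $(T^{\lambda n}z)_n$. By unique ergodicity, $\frac1\lambda\sum_{r=0}^{\lambda-1}T^rm_\lambda=m_Z$. Hence $m_\lambda$ has a density $g_\lambda\leq\lambda$ with respect to $m_Z$.

An \emph{elementary substitution} is a map $\theta\colon\Z^k\to\Z^k$ that adds to one variable an integer polynomial, possibly constant, in the other variables. It acts on $Z^{\Z[c]}$ by $(\theta\zeta)_R=\zeta_{R\circ\theta}$.

\begin{lemma}\label{xi}
If $R$ has slope $\lambda$, then the law of $\zeta_R$ under $\xi$ is at most $\lambda m_Z$. Elementary substitutions preserve $\xi$. The same statements hold for $\xi^+$.
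\end{lemma}

\begin{proof}
By \eqref{fubini}, we may take the mean over any chosen variable first. Choosing the variable that gives the slope shows that the law of $\zeta_R$ is a limit of averages of translates of $m_\lambda$. Choosing the variable changed by the substitution gives the invariance.
\end{proof}

It follows that an integral $\int\prod_l\varphi_l(\zeta_{R_l})\dd\xi$, with $R_l\in\cR$, makes sense for measurable $\varphi_l\colon Z\to[-1,1]$. It is Lipschitz in each $\varphi_l\in L^1(m_Z)$, with a constant depending only on the slopes. When we argue \emph{by approximation}, we use this to pass from basic functions to measurable ones.

Let $\mu=\int\eta_{z'}\dd m_Z(z')$ be the disintegration over $\pi$, so that $\eta_{Tz'}=T\eta_{z'}$ almost everywhere.

\begin{defn}
The measure $\sigma$ is the law of the following random point of $\Omega$. Sample $\zeta$ from $\xi$. For each $R\in\cR$ with $R(0)=0$, sample $x_R$ from $\eta_{\zeta_R}$, independently given $\zeta$. Finally put $x_{R+n}=T^nx_R$.
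\end{defn}

This is well defined by Lemma~\ref{xi}, and $\pi(x_R)=\zeta_R$ almost surely. Since $\eta$ is equivariant, for any $R_l\in\cR$ with non-constant pairwise differences and any $f_l\in L^\infty(\mu)$ we have
\begin{equation}\label{lift}
\int\prod_lf_l(x_{R_l})\dd\sigma=\int\prod_l\E(f_l\mid Z)(\zeta_{R_l})\dd\xi.
\end{equation}
Consequently $\sigma$ is invariant under the $\Z^k$-action $(\tau^vx)_R=x_{R(\cdot+v)}$.

\begin{lemma}\label{single}
Let $R_1,\dots,R_L\in\cR$. Suppose that there are $w\in\Z^k$ and $\lambda\in\N$ with $R_l(c+w)=R_l(c)+\lambda$ for all $l$. Then, for $f_l\in L^\infty(\mu)$,
$$\int\prod_lf_l(x_{R_l})\dd\sigma=\M_c\int (g_\lambda\circ\pi)\prod_lf_l\circ T^{R_l(c)}\dd\mu.$$
\end{lemma}

\begin{proof}
Merging factors whose polynomials differ by a constant changes neither side, so assume there are none. By \eqref{lift} and Theorem~\ref{onetrans}, we may replace each $f_l$ by $\varphi_l\circ\pi$ on both sides, where $\varphi_l=\E(f_l\mid Z)$. By approximation we may take the $\varphi_l$ basic. Now compute the mean of $(c,n)\mapsto\prod_l\varphi_l(T^{R_l(c+nw)}z)$ by \eqref{fubini}. Averaging first over $c$ gives the left side. Averaging first over $n$ gives the right side.
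\end{proof}

\subsection{The pronilfactor is characteristic}

\begin{proposition}\label{char}
Let $q_e(y)+R_e(c)$, $e\in\cE$, be finitely many distinct $i$-admissible polynomials, where $q_e$ and $R_e$ are non-zero and vanish at $0$. Let $F\in L^\infty(\sigma)$, $f_e\in L^\infty(\mu)$ and $\varphi_e=\E(f_e\mid Z)$. Then
$$b\longmapsto\int F\cdot\bigg(\prod_{e\in\cE}f_e(T^{q_e(b)}x_{R_e})-\prod_{e\in\cE}\varphi_e\big(T^{q_e(b)}\pi(x_{R_e})\big)\bigg)\dd\sigma$$
is null.
\end{proposition}

\begin{proof}
\textbf{Step 1: the order of replacement.}
Let $\lambda_e\in\N$ be the leading coefficient of $q_e$, and put
$$L_e=\{v\in\Q^k:R_e(\cdot+v)=R_e+\lambda_e\}.$$
Write $R_e=\sum_jQ_j(c_j)$, and let $J$ be the set of $j$ for which $Q_j(c_j)=a_jc_j$ for some $a_j\geq0$. Then
$$L_e=\Big\{v\in\Q^J:\sum_{j\in J}a_jv_j=\lambda_e\Big\}.$$
By (A2) or (A3), the vector $(a_j)_{j\in J}$ is non-zero, so $L_e$ is a non-empty affine space. Moreover one of the integers $\lambda_e,a_j$ equals $1$. Now $L_e$ determines its span $\Q^J$ and the ratios $a_j/\lambda_e$, and $\lambda_e$ is the least common denominator of these ratios. Therefore
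\begin{equation}\label{primitive}
L_e=L_{e'}\quad\Longrightarrow\quad\lambda_e=\lambda_{e'}.
\end{equation}

We replace the functions $f_e$ by $\varphi_e\circ\pi$ one at a time. Let $\cE'$ be the set of indices not yet treated, and let $d=\max_{e\in\cE'}\deg q_e$. Among the $e\in\cE'$ with $\deg q_e=d$, treat next one for which $\dim L_e$ is smallest, and call it $0$.

We must show that the contribution of $f_0-\varphi_0\circ\pi$ is null. So assume that $f_0$ is uniform and, after scaling, that all functions are bounded by $1$. By approximation, which is uniform in $b$, we may take the functions $\varphi_e$ with $e\notin\cE'$ to be basic. It then suffices to prove that
$$\Delta(b)=\int F\prod_{e\notin\cE'}\varphi_e\big(T^{q_e(b)}\pi(x_{R_e})\big)\prod_{e\in\cE'}f_e(T^{q_e(b)}x_{R_e})\dd\sigma$$
is null.

\textbf{Step 2: choosing directions.}
Fix $u_0\in L_0$, and choose $u_e\in L_e$ for the other $e\in\cE'$ as follows.
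\begin{itemize}
\item If $\deg q_e<d$, the choice is arbitrary.
\item If $\deg q_e=d$ and $L_e=L_0$, take $u_e=u_0$.
\item If $\deg q_e=d$ and $L_e\neq L_0$, take $u_e\notin L_0$. This is possible because $\dim L_e\geq\dim L_0$.
\end{itemize}
Put $w_e=u_e/\lambda_e$, so that $R_e(\cdot+nw_e)=R_e+n$ for all $n$. In the second case $w_e=w_0$, by \eqref{primitive}.

Choose $D\in\N$ with $Dw_e\in\Z^k$ for all $e\in\cE'$. It is enough to show that $n\mapsto\Delta(Dn+\rho)$ is null for each fixed $\rho\in\{0,\dots,D-1\}$. Define
$$p_e(n)=\big(q_e(Dn+\rho)-q_e(\rho)\big)w_e\in\Z^k,\qquad f'_e=f_e\circ T^{q_e(\rho)},\qquad F_e(x)=f'_e(x_{R_e}).$$
The leading coefficient of $p_e$ is $D^{\deg q_e}u_e$, and
\begin{equation}\label{delta}
\Delta(Dn+\rho)=\int W_n\prod_{e\in\cE'}F_e\circ\tau^{p_e(n)}\dd\sigma,
\end{equation}
where $W_n$ is the product of $F$ and the factors with $e\notin\cE'$. By Theorem~\ref{nilorbit}, there is $s$ such that $n\mapsto W_n(x)$ is an $s$-step nilsequence for every $x\in\Omega$.

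Let $\cE_0=\{e\in\cE':p_e=p_0\}$. If $e\in\cE_0$, then $\deg q_e=d$ and $u_e=u_0$. We are thus in the second case, so $w_e=w_0$ and hence $q_e=q_0$. It follows that the polynomials $R_e$, $e\in\cE_0$, are distinct and satisfy
\begin{equation}\label{common}
R_e(\cdot+Dw_0)=R_e+D.
\end{equation}
Put $H=\prod_{e\in\cE_0}F_e$.

\textbf{Step 3: vanishing of box seminorms.}
Say that $v\in\Q^k$ \emph{moves} $R_0$ if $R_0(\cdot+v)\neq R_0$. The vectors that do not move $R_0$ form a rational subspace. We claim that if $v_1,\dots,v_r\in\Z^k$ all move $R_0$, then
\begin{equation}\label{box}
\sn{H\otimes H}_{\Z v_1,\dots,\Z v_r}=0\qquad\text{in }(\Omega\times\Omega,\sigma\times\sigma,\tau\times\tau).
\end{equation}
The $2^r$-th power of this seminorm is $\M_{h\in\Z^r}K(h)^2$, where
$$K(h)=\int\prod_{e\in\cE_0}\prod_{\omega\in\{0,1\}^r}f'_e(x_{R_{e,\omega}(h,\cdot)})\dd\sigma,
\qquad R_{e,\omega}(h,c)=R_e\Big(c+\sum_l\omega_lh_lv_l\Big).$$
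By \eqref{common} and Lemma~\ref{single}, $K(h)=\M_cK(h,c)$, where
$$K(h,c)=\int(g_D\circ\pi)\prod_{e,\omega}f'_e\circ T^{R_{e,\omega}(h,c)}\dd\mu .$$
As polynomials in $(h,c)$, all the $R_{e,\omega}$ are non-zero and vanish at the origin. The polynomial $R_{0,0}$ differs from all the others. For $e\neq0$ this is seen by setting $h=0$. For $e=0$ and $\omega_l=1$ it is seen by setting $h_l=1$ and the other entries of $h$ equal to $0$, since $v_l$ moves $R_0$. After merging equal polynomials, the function attached to $R_{0,0}$ is therefore $f_0'$, which is uniform. By Theorem~\ref{onetrans}, $K(h,c)$ is null. Hence $K(h)$ is null, and \eqref{box} follows.

\textbf{Step 4: conclusion.}
On $\Z\times\Z^{s+1}$ consider the polynomials
$$p_{e,\omega}(n,h)=p_e(n+\omega\cdot h),\qquad e\in\cE',\quad\omega\in\{0,1\}^{s+1}.$$
They are non-zero and vanish at the origin, and $p_{e,\omega}=p_{0,0}$ exactly when $\omega=0$ and $e\in\cE_0$. Let $p$ be the zero polynomial or any $p_{e,\omega}\neq p_{0,0}$. We check that the span of the top-degree coefficients of $p_{0,0}-p$ contains a vector that moves $R_0$. Note that $u_0$ moves $R_0$.
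\begin{itemize}
\item If $p=0$ or $\deg q_e<d$, the span contains $u_0$.
\item If $\deg q_e=d$ and $\omega_l=1$ for some $l$, the coefficients of $n^d$ and $h_l^d$ are $D^d(u_0-u_e)$ and $-D^du_e$. So the span contains $u_0$.
\item If $\deg q_e=d$, $\omega=0$ and $L_e=L_0$, then $p_{0,0}-p$ is a non-zero scalar polynomial times $w_0$. So the span contains $u_0$.
\item If $\deg q_e=d$, $\omega=0$ and $L_e\neq L_0$, the span contains $u_0-u_e$. This vector moves $R_0$, because $u_0\in L_0$ and $u_e\notin L_0$.
\end{itemize}
Let $V_n=\prod_{e\in\cE'}(F_e\otimes F_e)\circ(\tau\times\tau)^{p_e(n)}$. In the product $\prod_\omega V_{n+\omega\cdot h}$, merge the factors with equal polynomials. The function attached to $p_{0,0}$ is $H\otimes H$. Each group that Theorem~\ref{commuting} associates with $p_{0,0}$ contains an integer vector that moves $R_0$. By \eqref{box} and monotonicity, the relevant seminorm of $H\otimes H$ is zero. Thus
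$$(n,h)\longmapsto\int\prod_\omega V_{n+\omega\cdot h}\dd(\sigma\times\sigma)$$
has mean zero. This function is a square, so it is null. By Lemma~\ref{orth}(ii) and \eqref{delta},
$$\M_n\Delta(Dn+\rho)^2=\M_n\int V_n\cdot(W_n\otimes W_n)\dd(\sigma\times\sigma)=0,$$
as required.
\end{proof}

\subsection{The proof of Theorem~\ref{dyn}}

\begin{proof}[Proof of \textup{(i)}]
Let $\varphi=\E(\one_E\mid Z)$. By \eqref{lift}, \eqref{fubini} and approximation,
\begin{equation}\label{start}
\M_t\,\sigma([\cF+t])=\int\prod_{R\in\cF}\varphi(\zeta_{y+R(c)})\dd\xi^+.
\end{equation}
The set $U=\{\zeta:\varphi(\zeta_y)>0\}$ has positive $\xi^+$-measure. The substitutions that add a monomial in $c$ to $y$ commute with one another. Since $R(0)=0$, the substitution $y\mapsto y+R(hc)$ is a product of powers of these, with exponents that are polynomials in $h$ vanishing at $0$. By Lemma~\ref{xi} and Theorem~\ref{recurrence}, there is $h\in\N$ with
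$$\int\prod_{R\in\cF}\varphi(\zeta_{y+R(hc)})\dd\xi^+>0.$$
This integral is at most $h^k$ times the right side of \eqref{start}. For basic $\varphi\geq0$ this holds because $\Z\times h\Z^k$ has index $h^k$ in $\Z^{k+1}$, and the general case follows by approximation. So \eqref{start} is positive, which proves (i).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\cS_0=\{S-S(0,0):S\in\cS\}\cup\{y\}$. For $S\in\cS_0$ put
$$E_S=\bigcap_{n:\,S+n\in\cS}T^{-n}E,\qquad\varphi_S=\E(\one_{E_S}\mid Z),$$
where an empty intersection is $X$. The measure that must be positive is
$$\Psi(b)=\int\prod_{S\in\cS_0\setminus\{y\}}\one_{E_S}(x_{S(b,\cdot)})\dd\sigma.$$
It suffices to prove that
\begin{equation}\label{goal}
\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{b\in\Phi_N}\one_{E_y}(T^ba)\Psi(b)=I:=\int\prod_{S\in\cS_0}\varphi_S(\zeta_S)\dd\xi^+,
\end{equation}
and that $I>0$.

\textbf{Step 1: the limit.}
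Apply Proposition~\ref{char}, taking for $F$ the product of the factors in which $S$ is free of $y$. The conditional expectation of $F$ given $\zeta$ is the product of the corresponding $\varphi_S(\zeta_S)$. Hence $\Psi$ differs by a null function from
$$\overline\Psi(b)=\int\prod_{S\in\cS_0\setminus\{y\}}\varphi_S(\zeta_{S(b,\cdot)})\dd\xi.$$
Let $\varepsilon>0$, and choose basic functions $\widetilde\varphi_S\colon Z\to[0,1]$ within $\varepsilon$ of $\varphi_S$ in $L^1(m_Z)$. Using them changes $\overline\Psi(b)$ and $I$ by $O(\varepsilon)$, uniformly in $b$. For almost every $\zeta$, the new integrand is a nilsequence in $b$. By Lemma~\ref{orth}(i), applied to $u=\one_{E_y}-\widetilde\varphi_y\circ\pi$, and Fatou's lemma, replacing $\one_{E_y}(T^ba)$ by $\widetilde\varphi_y(T^bz)$ changes the averages asymptotically by at most $\varepsilon$. By \eqref{fubini}, the resulting averages converge to
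$$\M_b\M_c\prod_{S\in\cS_0}\widetilde\varphi_S(T^{S(b,c)}z)=\int\prod_{S\in\cS_0}\widetilde\varphi_S(\zeta_S)\dd\xi^+=I+O(\varepsilon).$$
This proves \eqref{goal}.

\textbf{Step 2: positivity.}
The change of variables $y=c_i+g$ is an automorphism of $\Z^{k+1}$. For each $S$, the polynomials $S(c_i+g,c)$ have a slope independent of $g$. So \eqref{fubini} and approximation give
\begin{equation}\label{Ig}
I=\M_gI(g),\qquad I(g)=\int\prod_{S\in\cS_0}\varphi_S(\zeta_{S(c_i+g,c)})\dd\xi .
\end{equation}
On the event $[\{S^*:S\in\cS\}]$ we have $x_{S^*}\in E_S$ for all $S\in\cS_0$. The law of $x_{S^*}$ is absolutely continuous with respect to $\mu$, and $\varphi_S\circ\pi>0$ almost everywhere on $E_S$. By the hypothesis, there is therefore $\delta>0$ such that
$$U=\{\zeta:\varphi_S(\zeta_{S^*})>\delta\text{ for all }S\in\cS_0\}$$
has positive $\xi$-measure.

Let $D\in\N$ be divisible by the coefficient $a_S$ of $c_i$ in $S^*$ for every $S\in\cS_0$ satisfying (A3). These coefficients are positive. For $S\in\cS_0$ and $h\in\Z$, we choose a substitution $\Theta_S(h)$ with
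$$S(c_i+Dh,c)=\big(S^*\circ\Theta_S(h)\big)(c),$$
according to a condition of Definition~\ref{adm} that $S$ satisfies.
\begin{itemize}
\item Under (A1), it is the identity.
\item Under (A2), it is $c_j\mapsto c_j+q(c_i+Dh)-q(c_i)$.
\item Under (A3), it is $c_i\mapsto c_i+(D/a_S)h$.
\end{itemize}
Each of these is a product of powers of the elementary substitutions $c_i\mapsto c_i+1$ and $c_j\mapsto c_j+c_i^l$, with $j\neq i$ and $l\geq0$ bounded. The exponents are integer polynomials in $h$ vanishing at $0$. These substitutions generate a nilpotent group, since those of the second kind commute and taking a commutator with the first lowers the degree in $c_i$. Moreover
$$I(Dh)\geq\delta^{|\cS_0|}\,\xi\Big(\bigcap_{S\in\cS_0}\Theta_S(h)^{-1}U\Big).$$
By Theorem~\ref{recurrence}, the right side has positive lower Ces\`aro limit. Since $I(g)\geq0$ for all $g$, \eqref{Ig} gives $I>0$.
\end{proof}

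This completes the proof of Theorem~\ref{dyn}, and with it that of Theorem~\ref{mt1}.

\section{Proof of Theorem~\ref{mt2} and of the corollaries}

We begin with a lemma that produces the shifts.

\begin{lemma}\label{kron}
Let a countable amenable group $\Lambda$ act continuously on a compact metric space $Y$, with an ergodic invariant probability measure $\nu$. If $K\colon Y\times Y\to[0,1]$ is measurable and has positive integral, then for some $\gamma\in\Lambda$,
$$\int\prod_{\substack{1\leq i,j\leq k\\ i\neq j}}K(y_i,\gamma y_j)\dd\nu^k>0.$$
\end{lemma}

\begin{proof}
The Kronecker factor is a homogeneous space $L/H$ of a compact group, on which $\Lambda$ acts through a homomorphism with dense image; see \cite[Section 2]{cm}. Write $\nu_l$ for the conditional measure of $\nu$ over $lH$. Given kernels $K_{ij}\colon Y\times Y\to[0,1]$ and $e\in L^k$, put
$$J(e)=\int_L\int_L\int\prod_{i\neq j}K_{ij}(y_i,y'_j)\prod_{j=1}^k\dd\nu_{le_j}(y_j)\dd\nu_{l'e_j}(y'_j)\dd l\dd l' .$$
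We claim that $J$ is continuous, and that the \Folner{} averages over $\gamma$ of $\int\prod_{i\neq j}K_{ij}(y_i,\gamma y_j)\dd\nu^k$ converge to $\int_{L^k}J$.

For $i\neq j$, the pairs $(y_i,\gamma y_j)$ and $(y_i,y'_j)$ have law $\nu\times\nu$, for every $\gamma$ and $e$. By $L^1$ approximation and multilinearity, we may thus assume that the integrand is $\prod_ju_j(y_j)v_j(y'_j)$. Let $\bar u_j,\bar v_j$ be the conditional expectations on the Kronecker factor, lifted to $L$. Continuity of $J$ now follows from continuity of translation in $L^1(L)$. The weak-mixing parts of the $v_j$ do not contribute to the averages of $\prod_j\int u_j\cdot(v_j\circ\gamma)\dd\nu$, and the image of a \Folner{} sequence equidistributes in $L$. So these averages converge to
$$\int_L\prod_j\bigg(\int_L\bar u_j(e_j)\bar v_j(\kappa e_j)\dd e_j\bigg)\dd\kappa .$$
This equals $\int_{L^k}J$ by invariance of Haar measure, which proves the claim.

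Take $K_{ij}=K$. Inserting the factors with $i=j$ can only decrease $J$. At the identity of $L^k$, repeated use of Jensen's inequality then gives
$$J(1,\dots,1)\geq\int_L\int_L\bigg(\int K\dd(\nu_l\times\nu_{l'})\bigg)^{k^2}\dd l\dd l'\geq\bigg(\int K\dd(\nu\times\nu)\bigg)^{k^2}>0.$$
By continuity $\int_{L^k}J>0$, and the lemma follows.
\end{proof}

The passage from a positive kernel to an infinite sequence in the next proof is a familiar one; compare \cite{mrr} and \cite[Lemma 2.5]{zz}.

\begin{proof}[Proof of Theorem~\ref{mt2}]
Choose an extreme point $\mathfrak m$ of the set of two-sided invariant means with $\mathfrak m(\one_A)>0$. Let $X=\{0,1\}^G$ with $(T_hx)_g=x_{gh}$. Put $a=\one_A$ and $E=\{x:x_{e_G}=1\}$. The formula $\int f\dd\mu=\mathfrak m(g\mapsto f(T_ga))$ defines an invariant measure with $\mu(E)>0$. Set
$$W_g=\bigcap_{l=1}^sT_{\phi_l(g)}^{-1}E.$$
Then $W_g$ is clopen, and $T_ha\in W_g$ if and only if $\phi_l(g)h\in A$ for all $l$.

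Consider the closed unital subalgebra of $\ell^\infty(G)$ generated by the two-sided translates of $\one_A$ and of the functions $g\mapsto\mu(W_g\cap U)$, with $U\subset X$ clopen. Its spectrum $Y$ is compact and metrizable. Let $\iota\colon G\to Y$ be the natural map. The group $G\times G$ acts on $Y$ by two-sided translation, and $\mathfrak m$ induces a measure $\nu$ on $Y$, which is ergodic because $\mathfrak m$ is extreme. There is a continuous map $p\colon Y\to X$ with $p(\iota(g))=T_ga$, and it sends $\nu$ to $\mu$.

The measures $\one_{W_g}\mu$ extend to a weakly continuous family of measures indexed by $y\in Y$, all bounded by $\mu$. Write them as $K(y,\cdot)\mu$, with $K\colon Y\times X\to[0,1]$ measurable. Since the family $\phi_1,\dots,\phi_s$ is recurrent, $\int K\dd(\nu\times\mu)=\mathfrak m(g\mapsto\mu(W_g))>0$.

\smallskip\noindent\textbf{Claim.}
For $\nu\times\mu^{k-1}$-almost every $(y,x)$ with $\prod_jK(y,x_j)>0$, every neighbourhood of $y$ contains $\iota(g)$ for infinitely many $g$ with $x\in W_g^{k-1}$.

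\smallskip
To see this, let $O$ belong to a countable base of $Y$, and let $F\subset G$ be finite. Let $C$ be the complement in $X^{k-1}$ of the union of the sets $W_g^{k-1}$ with $g\notin F$ and $\iota(g)\in O$. The function
$$y\longmapsto\int_C\prod_jK(y,x_j)\dd\mu^{k-1}(x)$$
is continuous, as one sees by approximating $C$ in measure by clopen sets. It vanishes on $O\cap\iota(G\setminus F)$. Since $\mathfrak m(\one_F)=0$, the closure of $\iota(G\setminus F)$ has full measure, so the function vanishes almost everywhere on $O$. There are only countably many pairs $(O,F)$, and the Claim follows.

Apply Lemma~\ref{kron} to the kernel $K(y,p(y'))$. We obtain $\gamma\in G\times G$, acting by $\iota(g)\mapsto\iota(tgr)$ for some $t,r\in G$, and a set of positive measure of tuples $(y_1,\dots,y_k)$ for which the points $x_j=p(\gamma y_j)$ satisfy $K(y_i,x_j)>0$ whenever $i\neq j$. For each $i$, the tuple $(y_i,(x_j)_{j\neq i})$ has law $\nu\times\mu^{k-1}$. So we can fix $(y_1,\dots,y_k)$ such that the conclusion of the Claim holds for all $k$ of these tuples.

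We now choose the $b_n$ inductively, so that $x_j\in W_{b_n}$ whenever $j\not\equiv n\pmod k$. Suppose that $n\equiv i\pmod k$. The set of $y\in Y$ with $p(\gamma y)\in W_{b_l}$ for all $l<n$, $l\not\equiv n$, is open and contains $y_i$. By the Claim, there is $b_n$, different from the earlier terms, such that $\iota(b_n)$ lies in this set and $x_j\in W_{b_n}$ for all $j\neq i$. Then $T_{tb_nr}a\in W_{b_l}$ for all $l<n$ with $l\not\equiv n$, which is the desired conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
(i) Bergelson and McCutcheon \cite{bm} proved that, for a $\Z^d$-system and a set $E$ of positive measure, the averages of $\mu(\bigcap_lT^{-P_l(n)}E)$ over all sufficiently large boxes in $\Z^d$ are bounded below by a positive constant. So the $P_l$ form a recurrent family, and Theorem~\ref{mt2} applies.

(ii) The identity map alone is a recurrent family. Hence $b_itb_jr\in A$ for the relevant pairs. Put $u=t^{-1}r$ and $b'_n=u^{-1}b_ntu$. Then $ub'_ib'_j=b_itb_jr\in A$.
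\end{proof}

\begin{proof}[Proof of Corollary~\ref{graph}]
Suppose that $\chi\colon\N\to\{1,\dots,k\}$ is a proper colouring of $\Gamma$, with $k\geq2$. If $(b_n)$ is given by Theorem~\ref{mt1}, then the subsequence $(b_{kn+\chi(n)})_n$ satisfies (ii). Statement (iii) is a special case of (ii). Finally, (iii) implies (i) by Example~\ref{ex1}.
\end{proof}

\section{Counterexamples on polynomial sumsets}

The obstructions in both examples are known; see \cite{survey,ackG,ls}. We give them in the form used above.

\begin{example}\label{ex1}
Let $\varepsilon\in(0,1)$. We construct $A\subset\N$ of lower density at least $1-\varepsilon$ such that, for every $t\in\Z$ and all positive integers $b_1<b_2<\cdots$, the graph whose edges are the pairs $i<j$ with $t+b_j+b_i^2\in A$ has finite chromatic number.

Modulo an odd prime $p$, the polynomial $x^2+x$ takes $(p+1)/2$ values. For each $t\in\Z$ we can therefore choose a product $q_t$ of distinct odd primes such that the values of $t+x+x^2$ form a proportion $\delta_t\leq2^{-|t|}\varepsilon/6$ of the residues modulo $q_t$. Let $N_t$ be the set of integers $n\geq q_t$ in these residue classes. Then $|N_t\cap[1,N]|\leq2\delta_tN$ for every $N$. Thus $A=\N\setminus\bigcup_tN_t$ has lower density at least $1-\varepsilon$.

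Given $t$ and the sequence, give each of the finitely many $j$ with $b_j<q_t+|t|$ its own colour. Colour every other $j$ by $b_j\bmod q_t$. If $i<j$ have the same colour, then $t+b_j+b_i^2\in N_t$, so they are not adjacent.
\end{example}

\begin{example}\label{ex2}
The set $A=\N\setminus\bigcup_{n\in\N}[n^2,n^2+\sqrt n\,]$ has density $1$. Let $t\in\Z$ and $b_1<b_2<\cdots$, and fix $j$ with $t+b_j\geq0$. Then $t+b_j+b_i^2\notin A$ for all large $i$. So the condition $n_l<n$ cannot be dropped from Theorem~\ref{mt1}.
\end{example}

\appendix

\section{Orthogonality to nilsequences}\label{app}

We use the following facts from \cite{hk,hkbook}. Along every \Folner{} sequence, an $s$-step nilsequence in $[-1,1]^\Z$ is generic for a shift-invariant measure that is a factor of an ergodic $s$-step nilsystem. Call such a measure an \emph{$s$-step measure}. In an ergodic system, a function $f$ with $\sn{f}_{s+1}=0$ is orthogonal to every factor of this kind. Finally, $\sn{f}_{s+1}^{2^{s+1}}$ is the integral of the same quantity over the ergodic components.

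\begin{proof}[Proof of Lemma~\ref{orth}]
Let $Y$ be a compact metric space with a homeomorphism, and let $\lambda$ be an invariant measure on $Y\times[-1,1]^\Z$ whose second marginal is a mixture of $s$-step measures. Suppose that a bounded function $f$ on $Y$ has $\sn{f}_{s+1}=0$ for the first marginal. In almost every ergodic component of $\lambda$, the seminorm of $f$ vanishes and the second marginal is an $s$-step measure. Hence
\begin{equation}\label{joining}
\int f(y)w_0\dd\lambda(y,w)=0.
\end{equation}

(i) Let $\lambda$ be any limit point of the empirical measures of the orbit of $(a,\psi)\in X\times[-1,1]^\Z$ along $\Phi$. Its first marginal is $\mu$. By \eqref{joining} with $f=u-\E(u\mid Z)\circ\pi$, we get $|\int u(x)w_0\dd\lambda|\leq\|\E(u\mid Z)\|_{L^1(m_Z)}$, as required.

(ii) Fix a \Folner{} sequence $\Phi$. Let $\lambda$ be any limit point of the laws of $((V_{n+l})_l,(W_{n+l})_l)$, where $n$ is chosen independently and uniformly from $\Phi_N$. This is a shift-invariant measure on $[-1,1]^\Z\times[-1,1]^\Z$. By dominated convergence, its second marginal is a mixture of $s$-step measures. The function $f(v)=v_0$ satisfies
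$$\sn{f}_{s+1}^{2^{s+1}}\leq\limsup_{H\to\infty}\limsup_{N\to\infty}\frac1{H^{s+1}|\Phi_N|}\sum_{h\in[1,H]^{s+1}}\sum_{n\in\Phi_N}\Big|\E\prod_\omega V_{n+\omega\cdot h}\Big|=0.$$
By \eqref{joining}, $\int v_0w_0\dd\lambda=0$. Since $\Phi$ and $\lambda$ were arbitrary, $\M_n\E(V_nW_n)=0$.
\end{proof}

\end{document}
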